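\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Non-singular quantum induced dilatonic multi-brane-worlds\\
with a gauged supergravity bulk}

\bigskip
{\bf ABSTRACT}
\end{center}

We study d5 dilatonic gravity with AdS/CFT surface counterterms and quantum
CFTs on the branes. The analytical brane-worlds known in this model have
power-law bulks, usually with a naked singularity. For the potential of
Romans' gauged supergravity we construct non-singular ones. Their bulk is given
by elementary functions, and both the metric and the dilaton equations hold on
every brane. A single de Sitter brane exists for every CFT with the usual sign
of the anomaly. De Sitter and hyperbolic two-brane worlds exist for any inner
CFT once the outer CFT is large enough. There are also solutions with
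arbitrarily many branes carrying ${\cal N}=4$ Yang--Mills theories. For matter
not coupled to the dilaton we obtain a sharp existence threshold for two de
Sitter branes, and a criterion, valid for any potential, which excludes scalar
tachyons. The criterion is met by a branch of our solutions, and by a second
example with an exponentially large hierarchy.

\section{Introduction}

Warped brane-worlds are attractive because they localize gravity and turn a
modest distance into a large ratio of scales \cite{RS}. In the simplest models
the brane tensions are adjusted by hand. Nojiri, Odintsov and Zerbini
\cite{NOZ}, and Hawking, Hertog and Reall \cite{HHR}, fixed the tension instead
by the surface counterterm of AdS/CFT. The conformal anomaly of the brane
matter then determines the brane curvature, much as in Starobinsky inflation
\cite{St}.

A bulk dilaton was added in ref.~\cite{NOO}. Two and more branes were
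considered by Nojiri, Odintsov and Osetrin \cite{NOO1} and by Nojiri and
Odintsov \cite{NO}, whose work is our starting point. It leaves three problems.
First, its analytical bulk solutions are mostly singular, and this was regarded
as the cost of solvability. The same bulks were used in
refs.~\cite{later}, while the non-singular example of ref.~\cite{NOO} has one
brane and a toy potential, and is numerical. Second, two branes impose four
equations. The existence criteria of ref.~\cite{NO} come from the two metric
equations, and the particular bulks used there have too few integration
constants to satisfy all four in general. For more branes a gluing procedure is
only outlined. Third, the warp factor is a power of the distance, which makes a
hierarchy difficult to obtain.

Much is known for classical branes whose potentials may be chosen freely. The
distance between them can be stabilized \cite{GW}, and a curved bulk can end on
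a regular horizon \cite{FTW}. Such bulks have been studied for general
potentials by expansions and numerically \cite{GKNW}. Scalar stability criteria
exist for two flat branes \cite{LS} and for many \cite{Ol}, whereas for de
Sitter branes the radion is typically tachyonic \cite{FK}. These results do not
settle the above problems, because here the brane potential is dictated by the
bulk one and the anomaly changes the junction conditions.

The purpose of this paper is to solve the three problems within the action of
ref.~\cite{NO}. We mostly use the potential of Romans' supergravity \cite{Ro}.
It belongs to the second integrable class of Fr\'e, Sagnotti and Sorin
\cite{FSS}. Fermi, Gengo and Pizzocchero \cite{FGP} showed in cosmology that,
for special exponents, this class stays solvable with spatial curvature. Our
integration of the bulk equations is the domain wall form of their mechanism,
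and we do not claim that mechanism as new. The brane-world results are, to our
knowledge, new.

In the next section we give the field equations. In section three we solve them
in the bulk, list the brane-worlds and prove their existence. Section four
treats scalar perturbations and the hierarchy. The last section discusses the
singularities and the limits of the results.

\section{Action and brane equations with quantum corrections}

We put the AdS radius $l$ equal to one. The Euclidean action of ref.~\cite{NO}
is
\begin{equation}
S=\frac1{16\pi G}\int d^5x\sqrt{g_{(5)}}
\Big(R_{(5)}-\frac12(\nabla\phi)^2+V(\phi)\Big)+S_{\rm GH}
+\sum_{\rm faces}S_1+\sum_{\rm branes}W ,
\end{equation}
where $V=12+\Phi$ and $S_{\rm GH}$ is the Gibbons--Hawking term. Each of the
two faces of a brane carries the counterterm
\begin{equation}
S_1=\mp\frac{6}{16\pi G}\int d^4x\sqrt{g_{(4)}}\,U(\phi),\qquad
U=1+\frac{\Phi}{24}=\frac12+\frac V{24}.
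\end{equation}
The upper sign applies if the adjacent bulk lies at smaller values of the
normal coordinate $z$. The anomaly induced action $W$ enters the backgrounds
only through the Gauss--Bonnet coefficient $b'$ and the dilaton coefficient
$C$. We write
\begin{equation}
\beta=-8\pi Gb',\qquad \gamma=48\pi GC .
\end{equation}
Ordinary matter has $\beta>0$, and $\gamma=0$ if it does not couple to the
dilaton. For ${\cal N}=4$ $SU(N)$ Yang--Mills theory, $\beta=G(N^2-1)/8\pi$ and
$\gamma=24\beta$.

Let $ds^2=dz^2+a(z)^2\hat g_{ij}dx^idx^j$ and $\phi=\phi(z)$, where $\hat g$
has constant sectional curvature $\kappa$. We leave $\kappa$ unnormalized,
since only the curvature $x=\kappa/a^2$ of the slices is physical. With
$H=a'/a$, the bulk equations are
\begin{equation}\label{bulk}
H^2=x+\frac{\phi'^2}{24}+\frac V{12},\qquad
H'=-x-\frac{\phi'^2}6,\qquad \phi''+4H\phi'+V_\phi=0 .
\end{equation}
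The first is a constraint, preserved by the other two. Define
\begin{equation}
K=H-U,\qquad \Delta=\phi'+6U_\phi .
\end{equation}
An outer brane joins two copies of a region $z\le z_0$, and an inner brane two
copies of a region $z\ge\tilde z$. On constant curvature slices their
equations, (23)--(26) of ref.~\cite{NOO1}, become\footnote{The normalization
agrees with eqs.~(22), (23) of ref.~\cite{NOO}. The reduced equations printed
in refs.~\cite{NOO1,NO} have a different numerical factor in the relation
between $\beta$ and $b'$.}
\begin{align}
K&=\beta x^2, & \Delta&=\gamma\phi x^2 &&\text{(outer)},\label{out}\\
K&=-\tilde\beta x^2, & \Delta&=-\tilde\gamma\phi x^2 &&\text{(inner)}.\label{in}
\end{align}
An intermediate brane has one face of each kind, so its counterterms cancel.
There $a$ and $\phi$ are continuous, and
\begin{equation}\label{mid}
H_--H_+=2\beta_ix^2,\qquad \phi'_--\phi'_+=2\gamma_i\phi x^2 ,
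\end{equation}
where $-$ and $+$ denote the sides of smaller and larger $z$.

We shall often use the following consequences of (\ref{bulk}):
\begin{gather}
(H+U)K=x+\frac{\phi'^2}{24}-(U-1)^2,\qquad K'=-x-\frac{\phi'\Delta}6,
\label{idK}\\
\Delta'=B\phi'-4\Delta,\qquad B\equiv4-4H+6U_{\phi\phi}.\label{idD}
\end{gather}
In particular, at a zero of $\Delta$,
\begin{equation}\label{F}
(H+U)K=x-F,\qquad F(\phi)\equiv(U-1)^2-\tfrac32U_\phi^2 .
\end{equation}

\section{Non-singular dilatonic quantum brane-worlds}

In this section the potential is
\begin{equation}\label{V}
V=4\Big(X^2+\frac2X\Big),\qquad X=e^{(\phi-\phi_*)/\sqrt6}.
\end{equation}
It has an AdS vacuum of unit radius at $\phi=\phi_*$. The constant $\phi_*$
matters only because $W$ is not invariant under shifts of $\phi$.

Put $dz=d\tau/X$, $a^2=r^2X$, $h=X^3$ and $c=\dot r/r$, with a dot for
$d/d\tau$. Then $H=Xc+\dot X/2$ and $\phi'=\sqrt6\,\dot X$. The first and third
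equations in (\ref{bulk}) become linear in $h$:
\begin{equation}\label{lin}
c\dot h+(3c^2-1)h=2+\frac{3\kappa}{r^2},\qquad \ddot h+4c\dot h+4(h-1)=0 .
\end{equation}
The second becomes $\ddot h+2c\dot h+6h\dot c+6\kappa/r^2=0$, which by
(\ref{lin}) is $\ddot r=r$. Given $\ddot r=r$, the second equation in
(\ref{lin}) follows by differentiating the first. Hence the general bulk
solution is
\begin{gather}
ds^2=h^{-2/3}d\tau^2+h^{1/3}r^2\,\hat g_{ij}dx^idx^j,\qquad
\phi=\phi_*+\sqrt{2/3}\,\ln h,\nonumber\\
r=r_+e^{\tau}+r_-e^{-\tau},\qquad
h=1+\frac{3(\kappa-E)(\tau\dot r-r)+\mu\dot r}{r^3},\label{gen}
\end{gather}
where $E=\dot r^2-r^2$ and $\mu$ are constants. For $\kappa=E=0$ this is a
Coulomb branch flow \cite{FGPW}. We mainly need $r=\sinh\tau$, for which
\begin{equation}\label{sol}
h=1+(\kappa-1)u+\mu\frac{\cosh\tau}{\sinh^3\tau},\qquad
u(\tau)=\frac{3(\tau\cosh\tau-\sinh\tau)}{\sinh^3\tau}.
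\end{equation}
As $\tau\to\infty$ one has $h\to1$, so the space is asymptotically AdS and $a$
grows like $e^z$.

The function $u=1-\frac25\tau^2+\dots$ is even, analytic and positive. It
decreases to zero, since $(r^4\dot u)^{\textstyle\cdot}=-4r^4u$. For $\mu=0$
and $\kappa>0$, therefore, $h$ lies between $h(0)=\kappa$ and $1$. The metric
\[
ds^2=h^{-2/3}\big[d\tau^2+(h/\kappa)\sinh^2\tau\,d\Omega_4^2\big]
\]
and the dilaton are then smooth everywhere, including $\tau=0$. We call this
solution a cap.

We first list the results and then derive them.

\medskip\noindent{\bf Case 1} (one brane)

\noindent(a) The bulk is two copies of a cap, cut at $\tau=\tau_0$.

\noindent(b) For all $\beta>0$, $\gamma$ and $\phi_*$ there are $\kappa>0$ and
$\tau_0>0$ which solve (\ref{out}). If $\gamma\phi_*\ne0$, the dilaton is not
constant.

\medskip\noindent{\bf Case 2} (inner and outer branes)

\noindent(a) The bulk is two copies of (\ref{sol}) on an interval
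$0<\tilde\tau\le\tau\le\tau_0$ on which $h>0$.

\noindent(b) Fix any $\phi_*$, $\tilde\beta$, $\tilde\gamma$ and
$\nu=\gamma/\beta$. For all sufficiently large $\beta$, the four equations
(\ref{out}), (\ref{in}) have a de Sitter solution ($\kappa>0$) and a hyperbolic
solution ($\kappa<0$).

\noindent(c) Let $\gamma=\tilde\gamma=0$ and $\beta,\tilde\beta\ge0$. There is
a finite $\beta_c(\tilde\beta)>9/16$ such that, among all bulks (\ref{gen}), a
de Sitter solution exists if and only if $\beta\ge\beta_c$. For $\beta>\beta_c$
there are at least two. In particular, there is no classical one.

\medskip\noindent{\bf Case 3} (any number of branes)

\noindent(a) The bulk is a cap followed by $n$ layers of the form (\ref{gen}),
with an intermediate brane at each junction, and is doubled across an outer
brane. The result is a topological $S^5$ containing $2n+1$ distinct de Sitter
branes.

\noindent(b) Let $\phi_*\ge5/2$ and let all branes carry ${\cal N}=4$ theories.
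There are $\beta_0,\epsilon_0>0$, depending only on $\phi_*$, such that this
solution exists for every $n$ and all $\beta_1,\dots,\beta_n>0$ with
\begin{equation}\label{cond}
\beta\ge\beta_0,\qquad \beta_1+\dots+\beta_n\le\epsilon_0\beta .
\end{equation}
Thus for any $G$ and any list of gauge groups on the intermediate branes, every
sufficiently large outer gauge group gives a solution.

\subsection{Zeros of $\Delta$}

Put $D=\dot h/(1-h)$. For the potential (\ref{V}),
\begin{gather}
U-1=\frac{(X-1)^2(X+2)}{6X},\qquad
F=\frac{(1-X)^2(1-2X-2X^2)}{12X^2},\nonumber\\
\Delta=\frac{\sqrt6\,(1-h)(D-X)}{3X^2},\qquad B=2-\frac1X-4K .\label{expl}
\end{gather}
So $F>0$ exactly when $X<X_0\equiv(\sqrt3-1)/2$.

\medskip\noindent{\bf Lemma 1.} {\it At a zero of $\Delta$ with $x\ge0$, $H>0$
and $X\le X_0$, one has $q\equiv Xc\ge1$ and $B<0$.}

\smallskip
The constraint and $V>0$ give $q=H-\phi'/\sqrt{24}>0$. Since $\dot h=X(1-h)$ at
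this point, the first equation in (\ref{lin}) reads
\begin{equation}\label{q}
3Xq^2+(1-h)q=2+h+3Xx .
\end{equation}
The left side increases with $q>0$. At $q=1$ it equals
$2+h-(1-X)(1-2X-2X^2)\le2+h$, so $q\ge1$. Finally
$B=4(1-q)+(4h-1)/(3X)<0$, because $X_0^3<1/4$.

\medskip\noindent{\bf Lemma 2.} {\it Take (\ref{sol}) with $0\le\kappa<1$, and
suppose that $0<h<1$, $\dot h>0$ and $\Delta<0$ at some $\tau_1>0$. For
$\tau>\tau_1$ one then has $h<1$, $\phi'>0$ and $H>0$, and $\Delta$ has exactly
one zero $\tau_c$. Moreover $B(\tau_c)>0$, and $(H+U)K>x$ for
$\tau\ge\tau_c$.}

\smallskip
We have
\[
1-h=\frac{\cosh\tau}{\sinh^3\tau}\,\big[3(1-\kappa)(\tau-\tanh\tau)-\mu\big].
\]
The bracket increases, so $h<1$ persists. Then
$(r^4\dot h)^{\textstyle\cdot}=4r^4(1-h)$ keeps $\dot h$, $\phi'$ and $H$
positive. The same formula gives $D\to2$, so $\Delta>0$ at large $\tau$. Let
$\tau_c$ be the first zero of $\Delta$. By (\ref{idD}), $B(\tau_c)\ge0$. From
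(\ref{idK}) and (\ref{expl}),
\[
B'=\frac{\phi'}{\sqrt6X}+4x+\frac23\phi'\Delta>0\quad\text{wherever }
\Delta\ge0 .
\]
If $B(\tau_c)=0$, then $B<0$ just before $\tau_c$. Since
$(e^{4z}\Delta)'=e^{4z}B\phi'$, this would make $\Delta$ positive there, a
contradiction. Hence $B(\tau_c)>0$. After $\tau_c$ both $B$ and $e^{4z}\Delta$
keep increasing, so there is no other zero. Lemma 1 gives $X(\tau_c)>X_0$. For
$\tau\ge\tau_c$ we thus have $F<0$ and $\phi'\ge6|U_\phi|$, and (\ref{idK})
gives $(H+U)K\ge x-F>x$.

\medskip
We shall use two flat solutions. The first, ${\cal S}_1$, is $h=1-u$, the limit
of the caps as $\kappa\to0$. At small $\tau$ it has $D\simeq\frac45\tau$ and
$X\simeq(\frac25\tau^2)^{1/3}$, so $\Delta<0$ and Lemma 2 applies.

The second, ${\cal S}_2$, passes through the point $X=X_0$, $K=\Delta=0$, which
satisfies the constraint by (\ref{F}). There $q=1$, so ${\cal S}_2$ is
(\ref{sol}) with $\kappa=0$, and the point lies at $\tanh\tilde\tau=X_0$. By
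Lemma 1, $\Delta<0$ just after $\tilde\tau$, so Lemma 2 applies again.

On both solutions $K$ increases while $\Delta<0$, by (\ref{idK}), and $K>0$ from
$\tau_c$ on. Also
\begin{equation}\label{asym}
\Delta\simeq\tfrac{\sqrt6}3(1-h),\qquad K=O\big((1-h)^2\big)
\qquad(\tau\to\infty).
\end{equation}

\subsection{Derivation of case 1}

On the caps, $x=\kappa/(X\sinh^2\tau)$. The function $D=-\dot u/u$ is
independent of $\kappa$, is bounded, and tends to $2$. Let $Z$ be the set of
$(\kappa,\tau)$ where $K=\beta x^2$.

Take $\kappa$ in a compact interval $[\kappa_1,\kappa_2]\subset(0,\infty)$. At
small $\tau$, $K=O(\tau^{-1})$ and $x\sim\tau^{-2}$, so $K<\beta x^2$. At large
$\tau$, $x\sim e^{-2\tau}$ and $(U-1)^2=O(u^4)$, so (\ref{idK}) gives
$K>\beta x^2$. If a continuous function has opposite signs on two opposite
sides of a rectangle, its zero set contains a connected set joining the other
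two sides. So $Z$ contains a connected set joining $\kappa=\kappa_1$ to
$\kappa=\kappa_2$. It suffices to show that, on $Z$, the function
$\Delta-\gamma\phi x^2$ is positive for large $\kappa$ and negative for small
$\kappa$.

On $Z$, eq.~(\ref{idK}) and $U\ge1$ give
\begin{equation}\label{Z}
(U-1)^2-\frac{\phi'^2}{24}=x-2U\beta x^2-\beta^2x^4\le\frac1{8\beta}.
\end{equation}
Here $\phi'^2=\frac23\dot h^2/X^4$. For $\kappa\ge1$ we have $|\dot h|\le Dh$.
For $\kappa<1$ we have $\dot h\ge0$, $\dot h(0)=0$ and $\ddot h\le4$, whence
$\dot h^2\le8h$. In both cases $\phi'^2\le{\rm const}\cdot U$. By (\ref{Z}),
$U$ is bounded on $Z$, and so are $X$, $1/X$ and $\phi$.

Let $\kappa\to\infty$ along $Z$. Then $u=(h-1)/(\kappa-1)\to0$, so
$\tau\to\infty$ and
\[
x=\frac{\kappa}{\kappa-1}\,\frac{h-1}{3X(\tau\coth\tau-1)}\to0 .
\]
The middle expression in (\ref{Z}) is then positive, so
$|\phi'|/\sqrt{24}<U-1$. For $X>1$ this says
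\[
D<X-\frac{3X}{X^2+X+1}.
\]
As $D\to2$ and $X$ is bounded, both $X-1$ and $X-D$ stay above a positive
constant. By (\ref{expl}) so does $\Delta$, while $\gamma\phi x^2\to0$.

Let $\kappa\to0$ along $Z$. Since $h=1-u+\kappa u$ is bounded away from zero,
so is $\tau$. Hence $x\to0$, and again $|\phi'|/\sqrt{24}<U-1$. This excludes
large $\tau$, where $D>1>X>X_0$ and therefore
$\phi'^2/24>\frac32U_\phi^2>(U-1)^2$. Every limit point is thus a point of
${\cal S}_1$ with $K=0$. By Lemma 2 it precedes $\tau_c$, so $\Delta<0$ there,
while again $\gamma\phi x^2\to0$. This proves existence.

A cap with constant dilaton has $\phi=\phi_*$ and $\Delta=0$, which contradicts
(\ref{out}) if $\gamma\phi_*\ne0$.

\subsection{From flat solutions to curved branes}

The next two lemmas hold for any smooth potential. The idea is that for large
$\beta$ the quantum tension $\beta x^2$ stays finite while the curvature $x$
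becomes small.

\medskip\noindent{\bf Lemma 3.} {\it Let a flat solution have $K>0$ on a closed
interval $I$, and let $\Gamma\equiv\Delta-\nu\phi K$ have opposite signs at the
ends of $I$. Put $M=2\max_Ia^4K$. There is $\delta>0$, independent of
$\beta>0$, with the following property. Take any continuous family of bulk
solutions, labelled by $\kappa$ running from $0$ to $\sqrt{M/\beta}$ or to
$-\sqrt{M/\beta}$, whose $(a,H,\phi,\phi')$ stay within $\delta$ of the flat
values on $I$. Then a member with $\kappa\ne0$ satisfies (\ref{out}), with
$\gamma=\nu\beta$, at a point of $I$.}

\smallskip
Choose $\delta$ so that the signs of $\Gamma$ at the ends and the bounds
$0<a^4K<M$ persist. Then $a^4K-\beta\kappa^2$ is positive at $\kappa=0$ and
negative at $\kappa^2=M/\beta$. By the Poincar\'e--Miranda theorem it has a
common zero with $\Gamma$ in the rectangle of $(z,\kappa)$. That zero solves
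(\ref{out}).

\medskip\noindent{\bf Lemma 4.} {\it Let a flat solution have $K=\Delta=0$ and
$B\phi'\neq0$ at $\tilde z$. For any $\tilde\beta$, $\tilde\gamma$ it belongs
to a smooth family, defined for small $|\kappa|$, which satisfies (\ref{in}) at
$\tilde z$.}

\smallskip
Keep $a(\tilde z)$ fixed and use (\ref{in}) to express $H$ and $\phi'$ through
$\phi$ and $\kappa$. The constraint becomes $F(\phi)=x+O(x^2)$. At the given
point $F=0$ and $F_\phi=-\frac12BU_\phi=\frac1{12}B\phi'\ne0$. The implicit
function theorem gives $\phi(\tilde z)$ as a smooth function of $\kappa$, and
hence all the initial data.

\subsection{Derivation of case 2}

For (b), apply Lemma 4 to ${\cal S}_2$. On ${\cal S}_2$ we have $K>0$ for all
$\tau>\tilde\tau$. Just after $\tilde\tau$, $\Delta$ is negative and of first
order in $\tau-\tilde\tau$, while $K$ is of second order, so $\Gamma<0$. At
large $\tau$, (\ref{asym}) gives $\Gamma>0$. For large $\beta$, Lemma 3
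therefore applies with either sign of $\kappa$. The inequality $c>1$ persists
for small $\kappa$, so these solutions have the form (\ref{sol}).

For (c), consider any de Sitter solution. At the outer brane $H\ge U>0$, and
$H'<0$, so $H>0$ throughout. At the inner brane $\Delta=0$ and $K\le0$, so
(\ref{F}) gives $F\ge x>0$. The inner value $\tilde X$ therefore lies in
$(0,X_0)$. Conversely, for each such $\tilde X$ the remaining inner equation
\[
\sqrt{x+U^2-F}=U-\tilde\beta x^2
\]
has exactly one positive root, by monotonicity, and this root satisfies
$x\le F$. The possible inner data thus form one continuous curve, labelled by
$\tilde X$.

Lemma 1 gives $c=q/\tilde X>1$. After a rescaling of $a$ and a shift of $\tau$,
the bulk is (\ref{sol}) with $\tanh\tilde\tau=\tilde X/q$. From (\ref{q}),
\begin{equation}\label{kap}
0<\kappa=\tilde X^3+
\frac{(q-2)(1-\tilde X^3)\tilde X^2}{3(q^2-\tilde X^2)}<\tilde X^2 .
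\end{equation}
Since $B<0$ and $\phi'>0$ at the inner brane, Lemma 2 applies just after it.
The outer brane must lie at $\tau_c$, and (\ref{out}) holds there if and only
if
\begin{equation}
\beta={\cal B}(\tilde X)\equiv\frac{K}{x^2}\Big|_{\tau_c}.
\end{equation}
The function $\cal B$ is positive, and it is continuous because $\tau_c$ is a
simple zero.

As $\tilde X\to X_0$, the solution tends to ${\cal S}_2$. As $\tilde X\to0$,
both $\tilde\tau$ and $\kappa$ tend to zero, and then so does $\mu$ by
(\ref{sol}). The solution thus tends to ${\cal S}_1$. In both limits
$K(\tau_c)$ has a positive limit and $x(\tau_c)\to0$, so ${\cal B}\to\infty$.
Hence $\cal B$ attains a minimum $\beta_c$ and takes every larger value at
least twice.

Finally, at $\tau_c$ we have $B>0$, $K>0$ and $X<1$. By (\ref{expl}), $X>1/2$,
$K<1/4$ and $U<29/24$. Lemma 2 gives $x<(2U+K)K<\frac83K$, so
${\cal B}>9/(64K)>9/16$.

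\subsection{Derivation of case 3}

Put $\Theta=\phi\phi'-H$. For $\gamma_i=24\beta_i$ and $\kappa\ne0$, the jump
(\ref{mid}) preserves the constraint if and only if $\Theta_-+\Theta_+=0$. It
also gives $\Theta_--\Theta_+=2\beta_ix^2(24\phi^2-1)$. So, where
$24\phi^2\neq1$, a brane may be inserted precisely at a point with
\begin{equation}\label{Xi}
\Xi_-=\beta_i\kappa^2,\qquad \Xi\equiv\frac{a^4\Theta}{24\phi^2-1},
\end{equation}
and on its other side $\Xi_+=-\beta_i\kappa^2$. If $\Xi$ increases along the
bulk, it becomes positive again and another brane can be inserted. We now find
a point of ${\cal S}_1$ near which this happens.

At $\tau=\ln2$ the solution ${\cal S}_1$ has
\[
h=\frac{57-80\ln2}9\approx0.1720,\qquad
\dot h=\frac{352\ln2-240}9\approx0.4431 .
\]
For $\phi_*\ge5/2$ it follows that
\begin{gather*}
D<0.54<X,\qquad U-1<0.16<\frac{\dot h}{6X^2}=\frac{\phi'}{\sqrt{24}},\\
\frac H{\phi'}=\frac1{\sqrt6}\Big(\frac{5h}{\dot h}+\frac12\Big)<1
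<\phi_*-1.44<\phi .
\end{gather*}
Thus $\Delta<0$, $K>0$ and $\Theta>0$ at this point, and $\Gamma<0$ for
$\nu=24$. Since $K$ stays positive afterwards, (\ref{asym}) shows that Lemma 3
applies on an interval $I=[\ln2,\tau_2]$.

As $\tau\to0$ we have $\phi\to-\infty$, so $\Theta<0$. Hence $\Theta$ vanishes
at a point $P$ with $0<\tau<\ln2$. There $\phi=H/\phi'$, so $24\phi^2>1$ by the
constraint, and (\ref{bulk}) gives
\[
\Theta'=\phi'^2-\frac V3+\frac{H|V_\phi|}{\phi'} .
\]
We have $H\ge\sqrt{V/12}$ and, since $h<1/4$,
\[
\frac{|V_\phi|}V=\frac2{\sqrt6}\,\frac{1-h}{2+h}>\frac2{3\sqrt6}.
\]
With $t=\phi'/\sqrt V$, the arithmetic--geometric mean inequality yields
\[
\frac{\Theta'}V\ge t^2+\frac1{9\sqrt2\,t}-\frac13
\ge\frac3{648^{1/3}}-\frac13>0 .
\]
So $\Xi'\ge c_0>0$ for all data $(a,H,\phi,\phi',\kappa)$ in a neighbourhood of
those at $P$.

For small $\kappa$ the cap crosses $\Xi=0$ near $P$. Follow it until
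$\Xi=\beta_1\kappa^2$ and make the jump (\ref{mid}). Follow the new bulk
solution from $\Xi=-\beta_1\kappa^2$ until $\Xi=\beta_2\kappa^2$, jump again,
and so on. For $\kappa>0$ every layer has positive thickness. The total
distance covered is at most $2\kappa^2\sum\beta_i/c_0$. The sum of the jumps is
$O(\kappa^2\sum\beta_i)$, with a constant independent of $n$.

For $\kappa^2\le M/\beta$, condition (\ref{cond}) gives
$\kappa^2\le M/\beta_0$ and $\kappa^2\sum\beta_i\le M\epsilon_0$. Choose
$\beta_0$ large and $\epsilon_0$ small. The construction then never leaves the
neighbourhood, and the last layer stays within $\delta$ of ${\cal S}_1$ on $I$.
Every crossing is transversal, so this layer depends continuously on
$\kappa\in[0,\sqrt{M/\beta}]$. Lemma 3 supplies the outer brane, which
completes the proof.

Some condition on $\phi_*$ is necessary. For $\phi_*=0$ a cap has
$\phi\phi'\le0$, and the jump (\ref{mid}) preserves this. Also $H>0$
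everywhere, since $H$ decreases outwards and is positive at the outer brane.
The first intermediate brane would have $\Theta_\pm<0$, which is impossible.

\section{Scalar stability and the hierarchy}

Now let $V$ be any smooth potential and let $\gamma=\tilde\gamma=0$. We choose
the finite $R^2$ counterterm on each brane so that the anomaly has no $\Box R$
term. This does not change the backgrounds.

\medskip\noindent{\bf Criterion.} {\it Suppose a flat solution has $H>0$ and
$\phi'\ne0$ on $[\tilde z,z_0]$, with
\begin{equation}\label{crit}
\Delta=K=0,\ \ B<0\ \text{ at }\tilde z;\qquad
\Delta=0,\ \ K>0,\ \ B>0\ \text{ at }z_0 .
\end{equation}
Fix $\tilde\beta\ge0$. For all sufficiently large $\beta$ there is a de Sitter
two-brane world, tending to this solution as $\beta\to\infty$, in which the
squared masses of all scalar modes are real and exceed a positive constant
independent of $\beta$.}

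\smallskip
Existence follows from Lemmas 3 and 4, with $\nu=0$ and $I$ a small interval
around the simple zero $z_0$ of $\Delta$. Since $\kappa^2\le M/\beta\to0$, the
solution and the position of the outer brane converge.

For the spectrum we follow Frolov and Kofman \cite{FK}. The new feature is that
the anomaly makes the branes bend. In Lorentzian signature and longitudinal
gauge a scalar mode is
\[
ds^2=(1-4\psi Y)dz^2+a^2(1+2\psi Y)\hat g_{ij}dx^idx^j,\qquad
\delta\phi=\phi'\zeta Y,
\]
where $\psi$ and $\zeta$ depend on $z$, and $\hat\Box Y=m^2Y$. As usual we omit
the finitely many $Y$ whose Hessian is pure trace. Put
\[
Q=a^2\psi,\qquad p=\frac6{a^2\phi'^2},\qquad \lambda=m^2+4\kappa .
\]
The linearized Codazzi and Gauss equations are
\begin{equation}\label{pert}
\psi'+2H\psi=-\tfrac16\phi'^2\zeta,\qquad \zeta'+2\psi=\lambda p\psi .
\end{equation}
They give $\zeta=-pQ'$ and the equation of ref.~\cite{FK},
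\begin{equation}\label{SL}
-(pQ')'+\frac{2Q}{a^2}=\lambda\frac{pQ}{a^2}.
\end{equation}

Displace a brane by $\xi Y$. Its metric is multiplied by $1+2\omega Y$, with
$\omega=\psi+H\xi$, so it remains conformally flat. On such a metric the vacuum
stress tensor of a CFT is fixed by the anomaly \cite{BC}. Without the $\Box R$
term it is proportional to
\[
{\cal H}_{ij}=R_{ik}R^k{}_j-\tfrac23RR_{ij}
-\tfrac12g_{ij}R_{kl}R^{kl}+\tfrac14g_{ij}R^2 ,
\]
which equals $3x^2g_{ij}$ on the background. Let $\hat\beta$ denote $\beta$ on
the outer brane and $-\tilde\beta$ on the inner one. The junction condition for
the extrinsic curvature, normalized by (\ref{out}) and (\ref{in}), is
\begin{equation}\label{junc}
{\cal K}^i_j-{\cal K}\delta^i_j=-3U\delta^i_j-\hat\beta\,{\cal H}^i_j .
\end{equation}
Write $L^i_j=(\nabla^i\nabla_j+x\delta^i_j)Y$, using the brane metric. To first
order, by (\ref{bulk}) and (\ref{pert}),
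\[
\delta{\cal K}^i_j=-\tfrac16\phi'^2(\zeta+\xi)Y\delta^i_j-\xi L^i_j,\qquad
\delta{\cal H}^i_j=4x\omega\,(L^i_j-L^k_k\delta^i_j).
\]
Because $\Delta=0$, the first term of $\delta{\cal K}^i_j$ cancels the
variation of $U$ in (\ref{junc}). What remains is $\xi=4\hat\beta x\omega$,
that is,
\[
\xi=\rho\psi,\qquad \rho=\frac{4\hat\beta x}{1-4\hat\beta xH}.
\]
The dilaton condition $\partial_n\phi=-6U_\phi$ linearizes to
$\zeta'+2\psi=-B(\zeta+\xi)$, since $B=\phi''/\phi'+6U_{\phi\phi}$ when
$\Delta=0$. On each brane, therefore,
\begin{equation}\label{bc}
a^2pQ'=\Big(\rho+\frac{\lambda p}B\Big)Q .
\end{equation}
Multiplying (\ref{SL}) by $\bar Q$ and integrating, we obtain
\begin{equation}\label{ray}
\int\Big(p|Q'|^2+\frac{2|Q|^2}{a^2}\Big)dz
-\Big[\frac{\rho|Q|^2}{a^2}\Big]_{\rm in}^{\rm out}
=\lambda\left(\int\frac{p|Q|^2}{a^2}dz
+\Big[\frac{p|Q|^2}{a^2B}\Big]_{\rm in}^{\rm out}\right).
\end{equation}

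Let $\|Q\|^2=\int(|Q'|^2+|Q|^2)dz$. This norm controls the boundary values of
$Q$, and $Q\equiv0$ would make the whole perturbation vanish. As
$\beta\to\infty$, the functions $a$, $p$ and $B$ converge to their flat values.
By the signs of $B$ in (\ref{crit}), the coefficient of $\lambda$ in
(\ref{ray}) is positive, and it is at most $C_1\|Q\|^2$. At the inner brane
$\rho\to0$. At the outer brane $\beta x=K/x\to\infty$, so $\rho\to-1/H<0$ and
the anomaly makes a positive contribution to the left side. That side is thus
at least $C_2\|Q\|^2$. Here $C_1,C_2>0$ do not depend on $\beta$ when $\beta$
is large. So $\lambda$ is real and $m^2\ge C_2/C_1-4\kappa$. As $\kappa\to0$,
the criterion is proved.

\medskip
By Lemmas 1 and 2, ${\cal S}_2$ satisfies (\ref{crit}) on
$[\tilde\tau,\tau_c]$. Hence the solutions of case 2(c) with $\tilde X$ close
to $X_0$ have a massive radion and no scalar tachyon.

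The criterion also gives a large hierarchy. We use a slowly varying dilaton and
the superpotential method \cite{GW}, with the difference that the brane
potentials cannot be chosen. For $\epsilon>0$ take the finite sum of
exponentials
\begin{equation}\label{Veps}
V=12{\cal W}^2-18{\cal W}_\phi^2,\qquad {\cal W}=1+\epsilon w,\qquad
w=(3X-1)\Big(X+\frac1{3X}\Big).
\end{equation}
It has the flat solution $H={\cal W}$, $\phi'=-6{\cal W}_\phi$. On
$\frac13\le X\le1$ we have $w\ge0$ and
$0<X^2w_X=6X^3-X^2+\frac13\le\frac{16}3$. So $H>0$, and $X$ runs from $1$ down
to $\frac13$ as $z$ increases. Along this solution
\[
K=\frac{\epsilon^2}8\big(X^2w_X^2-4w^2\big),\qquad
K_X=\frac{\epsilon^2w_X}{4X}(3X-1)(X-1),\qquad \Delta=-6K_\phi ,
\]
and $B=-6K_{\phi\phi}$ at the zeros of $\Delta$. At $X=1$, $K$ has a
non-degenerate minimum with $K=0$. At $X=\frac13$ it has a non-degenerate
maximum with $K=2\epsilon^2/9$. These are the conditions (\ref{crit}). The
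ratio of warp factors obeys
\begin{equation}
\ln\frac{a(z_0)}{a(\tilde z)}
=\int_{1/3}^1\frac{(1+\epsilon w)\,dX}{\epsilon X^2w_X}>\frac1{8\epsilon}.
\end{equation}
For each $\epsilon$ and all sufficiently large $\beta$ there is therefore a
non-singular de Sitter two-brane world with no scalar tachyon and with a
hierarchy above $e^{1/(8\epsilon)}$. For $\epsilon=1/300$ this exceeds
$10^{16}$. The precise form of (\ref{Veps}) is not essential. The inner point
is a simple zero of $F$, the outer point is a simple zero of $\Delta$, and the
other conditions are strict inequalities. All of them survive a sufficiently
small smooth change of $V$.

\section{Discussion}

We have shown that an analytical bulk does not force a naked singularity in
quantum induced dilatonic brane-worlds. One supergravity potential supports
one, two or arbitrarily many curved branes, with all brane equations satisfied.
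The conditions on the CFTs are inequalities, so no parameter has to take a
special value. The same action with the potential (\ref{Veps}) gives an
exponential hierarchy together with a massive radion.

Let us state precisely in what sense the solutions are non-singular. The
Euclidean metric and dilaton are smooth away from the branes, and the bulk
curvature is bounded. In case 2 this remains true in Lorentzian signature. In
cases 1 and 3 the centre $\tau=0$ becomes a regular horizon. Behind it lies an
open FRW region, which may have a cosmological singularity, as is usual for
bubbles with negative vacuum energy. The singular flat solution ${\cal S}_1$
served only as a limit in the proofs.

The results have several limits. Case 1 includes the value $\beta\simeq1/16$
which follows from the AdS/CFT relation $G=\pi/(2N^2)$. The other constructions
use larger $\beta$, so they treat $G$ and $N$ as independent. We have not
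computed how large $\beta$ must be. For (\ref{Veps}) the required value depends
on $\epsilon$, and the small brane curvature is due to the size of the CFT, so
the cosmological constant problem is not solved.

Three questions remain open. First, tensor perturbations are not determined by
the anomaly. They require the full two-point function of the CFT stress tensor,
which can produce ghosts or tachyons \cite{GKNN}. Second, we make no stability
claim for cases 1 and 3, or for $\gamma\ne0$. The intermediate branes of case 3
lie near a maximum of $\ln a-\phi^2/2$, which plays the role of the potential
for a light brane, so we expect them to be unstable. Third, it would be
interesting to know whether case 3 extends to intermediate CFTs as large as the
outer one.

\end{document}
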